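\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\gft}{\mathtt{GFT}}
\newcommand{\ud}{\gft^{\mathrm{ud}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title{A Short Proof of Approximate Efficiency\\ in Multidimensional Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubinstein, Tan and Zhou proved that a constant fraction of the first-best gains from trade (GFT) can be realized between one additive seller and $n$ XOS buyers over independent items. Their mechanism lets a random side of the market set the terms. It is Bayesian incentive compatible (BIC), interim individually rational (IIR) and weakly budget balanced (WBB), and they show that it obtains about $1/1033$ of the first best.

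We prove this theorem from first principles, in two steps. A stopping-time argument shows that VCG with entry fees earns the seller a constant fraction of the first best, up to an error bounded by the best unit-demand matching. An inequality between quantiles then bounds that matching by the profits of the two sides. The proof needs no core--tail decomposition, virtual values, duality, or earlier approximation theorem.

The guarantee for their mechanism improves to $1/172$, and their one-buyer guarantee improves from $1/44$ to $1/32$. A simpler mechanism obtains $1/27$. All three bounds hold for subadditive buyers.
\end{abstract}

\tableofcontents

\begin{quote}
``Simplify, simplify.'' \hfill --- Henry David Thoreau, \emph{Walden}
\end{quote}

\section{Introduction}

When values and costs are private, no truthful, voluntary and budget-balanced mechanism can in general realize all the gains from trade, even with one buyer and one item~\cite{MS83}. Rubinstein, Tan and Zhou~\cite{RTZ26} showed that a constant fraction survives in a much richer market, in which one seller owns many items and many buyers have combinatorial valuations. Their proof has to overcome two obstacles.
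\begin{itemize}
\item \textbf{Multi-dimensional buyers.} The seller must collect a share of the surplus from competing buyers who want bundles. For this, \cite{RTZ26} split the surplus into a core and a tail, and import fifteen lemmas on sequential posted prices from Cai and Zhao~\cite{CZ17}.
\item \textbf{Private information on both sides.} Neither side's profit alone approximates the first best. For this, \cite{RTZ26} invoke a theorem on single-dimensional matching markets~\cite{BRTW26}. They then turn its virtual-surplus benchmarks into mechanisms, using ironing, a concave relaxation and two-price lotteries.
\end{itemize}
We replace each of these parts by a self-contained argument of about a page.

\subsection{Our Results}

Our first result recovers Theorems~5.1 and~4.1 of \cite{RTZ26}, for the same mechanisms and with better constants.

\begin{theorem*}[Informal]
With one additive seller and $n$ subadditive buyers over independent items, the mechanism of \cite{RTZ26} is BIC, IIR and WBB, and obtains $1/172$ of the first-best GFT. With one buyer, a fair coin between the seller-optimal and buyer-optimal mechanisms obtains $1/32$.
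\end{theorem*}

Every XOS valuation is subadditive. As far as we know, the subadditive case is new.

\paragraph{A simpler mechanism.}
The buyer side of their mechanism optimizes over lotteries of offers subject to capacity constraints. Both the lotteries and the constraints can be dropped. It is enough to sell the buyers, by VCG, the right to make offers on the items.

\begin{theorem*}[Informal]
Letting the seller propose with probability $11/27$, and otherwise auctioning the right to make offers, is BIC, IIR and WBB, and obtains $1/27$ of the first-best GFT.
\end{theorem*}

\subsection{Related Work}

\paragraph{Multi-Dimensional Markets.}
The closest work is \cite{RTZ26}, which contains the only earlier proof of the theorem that we know of. We take from it the model, the unit-demand benchmark, and the idea of running VCG over offers that involve disjoint sets of items. Before it, \cite{CGMZ21} gave a polylogarithmic approximation to the second best for one constrained-additive buyer and many single-item sellers.

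Bergemann, Cai, Wang, Wu and Xu~\cite{BCWWX26} recently proved that the second best is at least half of the first best for additive agents with finite type spaces under downward-closed constraints. Their constant is tight, and they allow correlation within an agent's type. Their proof bounds the optimum of a linear program through strong duality, and gives no guarantee for the offering mechanisms studied here.

\paragraph{Single-Dimensional Markets.}
The random-offerer mechanism was analyzed against the second best in \cite{BCWZ17}. Deng, Mao, Sivan and Wang~\cite{DMSW22} showed that it approximates the first best, and \cite{Fei22,HW25} refined the analysis. The guarantee was extended to matching markets in \cite{BRTW26}, where the tight constant is $1/e$~\cite{BWZ26}. Doubling the seller's quantile is the idea of \cite{DMSW22}, and our inequality~\eqref{eq:split} is a form of the one behind the $1/4$ bound of Hartline and Wang~\cite{HW25}. We also use, and reprove, the observation of \cite{BRTW26} that an item's partner in the optimal matching does not depend on its own cost. The rounding in Lemma~\ref{lem:round} is the standard halving argument for ex-ante relaxations, as in \cite{CHMS10,RTZ26}.

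\paragraph{Entry Fees.}
VCG with entry fees that depend on the other bids was used for additive buyers in \cite{Yao15,CDW16}. For XOS and subadditive buyers, entry fees have instead been attached to posted prices~\cite{CZ17} or to simultaneous auctions~\cite{CCW23}. The median fee appears in \cite{CZ17,RTZ26}. The stopping time in Lemma~\ref{lem:stop} comes from the classical proof of the Hoffmann-J{\o}rgensen inequality~\cite{HJ74}. Our contribution is to apply it to a buyer facing arbitrary monotone \emph{bundle} prices, which lets us use VCG directly.

\section{Preliminaries}\label{sec:prelim}

There are $m$ items and $n$ buyers. The seller's cost for a set $S$ is $c(S)=\sum_{j\in S}c_j$, where $c_j\ge0$ has distribution function $F_j$. Buyer $i$ has type $t_i=(t_{ij})_{j\in[m]}$ and a measurable valuation $v_i(S)=v_i(t_i,S)\ge0$. All the $t_{ij}$ and $c_j$ are mutually independent.

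\begin{definition}[Subadditive over independent items \cite{RW18}]
For each buyer $i$, the value $v_i(S)$ depends only on $(t_{ij})_{j\in S}$. Also $v_i(\emptyset)=0$, and $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$.
\end{definition}

Write $v_{ij}=v_i(\{j\})$. We assume $\E[v_{ij}]<\infty$ for all $i,j$, which is equivalent to the first best being finite.

\paragraph{Benchmarks.}
An allocation is a tuple of disjoint bundles $(S_1,\dots,S_n)$. It is a \emph{matching} if every bundle has at most one item. The first best and the unit-demand benchmark are
\[
\gft^*=\E\Big[\max_{(S_1,\dots,S_n)}\sum_i\big(v_i(S_i)-c(S_i)\big)\Big],
\qquad
\ud=\E\Big[\max_{\text{matching }M}\sum_{(i,j)\in M}(v_{ij}-c_j)\Big].
\]
Ties between allocations are always broken by a fixed order.

\paragraph{Mechanisms.}
Utilities are quasilinear. A mechanism is BIC if truthful reporting maximizes each agent's expected utility when the others are truthful. It is IIR if this expected utility is nonnegative for every type. It is WBB if the buyers pay at least what the seller receives; our mechanisms satisfy this ex post, and hence ex ante. We write $\gft(\cM)$ for the expected gains from trade of $\cM$.

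\paragraph{VCG with reserves.}
Fix reserves $r\in[0,\infty]^m$, and allow either all allocations or only matchings. VCG selects the allowed allocation $(S_1^*,\dots,S_n^*)$ that maximizes $\sum_k(v_k(S_k)-r(S_k))$. Let $W_{-i}(X)$ be the maximum of this objective when buyer $i$ is absent and only the items of $X$ are available. Buyer $i$ pays $r(S_i^*)+p_i(S_i^*)$, where
\[
p_i(S)=W_{-i}([m])-W_{-i}([m]\setminus S).
\]
The function $p_i$ is nondecreasing, vanishes on $\emptyset$, and does not depend on $t_i$. The quantity $v_i(S)-r(S)-p_i(S)+W_{-i}([m])$ is the best objective among allowed allocations that give $S$ to buyer $i$. So $S_i^*$ is her favorite allowed bundle at the prices $r(S)+p_i(S)$, and VCG is truthful and individually rational.

\section{Technical Overview}

Let $\Pi_S$ and $\Pi_B$ be the profits of the seller and of the buyers when their side proposes.

\paragraph{Step 1: From Bundles to Matchings.}
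VCG with reserves $c$ realizes the first best and divides it into seller profit and buyer utility. To recover a buyer's utility, we charge her its median as an entry fee. The median can be far below the mean, but only if the buyer's VCG payment or a single item of her own bundle accounts for the difference. The payments are already profit. The single items form a matching, because the bundles are disjoint. This gives $\gft^*\le7\Pi_S+2\,\ud$.

\paragraph{Step 2: From Matchings to Profits.}
We double the quantile of every cost, which loses at most half of $\ud$. In the inflated market, each item sells when its quantile is below a threshold. Its contribution is at most the seller's markup plus the buyer's gain from offering the price at that threshold. The seller collects the markups through VCG. The buyers collect a quarter of their gains by drawing the offers independently. This gives $\ud\le2\Pi_S+8\Pi_B$.

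\section{Multiple Subadditive Buyers}\label{sec:main}

We first define the two branches of the mechanism.

\begin{definition}[The seller proposes]
An \emph{auction} is a mechanism that takes reports only from the buyers, charges nonnegative payments, and is BIC and IIR for them. Let $\pi(A,c)$ be the expected revenue of auction $A$ minus the expected cost, under $c$, of the items it sells. On the seller's report $c$, the mechanism $\cM_S$ runs an auction maximizing $\pi(\cdot,c)$ and passes all payments to the seller. Set $\Pi_S=\E_c[\sup_A\pi(A,c)]$.
\end{definition}

\begin{definition}[The buyers propose]
An \emph{offer} is a set of items with prices $P_j\ge0$. The offer buys the item with the largest $P_j-c_j$, at price $P_j$, if this difference is nonnegative, and otherwise buys nothing. Ties follow a fixed order. A \emph{menu} $\rho$ consists of one offer per buyer, on disjoint sets of items, or is a lottery over such tuples. Let $B_i(t_i,\rho)$ be buyer $i$'s expected value minus price under $\rho$, and set $\Pi_B=\E_t[\sup_\rho\sum_iB_i(t_i,\rho)]$.

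A \emph{range} $\cR$ is a nonempty family of menus that is closed under replacing any buyer's offer by the empty offer. On the buyers' reports $t$, the mechanism $\cM_B(\cR)$ executes a menu $\rho^*\in\cR$ maximizing $\sum_iB_i(t_i,\rho)$ against the seller's reported costs. In addition, it collects from each buyer $i$ the amount
\[
T_i=\max_{\rho\in\cR}\sum_{k\ne i}B_k(t_k,\rho)-\sum_{k\ne i}B_k(t_k,\rho^*)\ \ge\ 0.
\]
We write $\cM_B$ when $\cR$ is the family of all deterministic menus. Lotteries do not raise the supremum in $\Pi_B$.
\end{definition}

As is done for the seller-optimal mechanism in \cite{RTZ26}, we describe mechanisms as if their maximizers exist. Appendix~\ref{app:exist} removes this convention at an arbitrarily small loss.

\paragraph{The mechanism of Rubinstein, Tan and Zhou.}
Their standing assumption requires, among other things, that each $F_j$ be continuous and strictly increasing on a bounded support $[0,\bar c_j]$. Their range $\cP$ consists of the following lotteries. Independently for each $j$, item $j$ joins buyer $i$'s offer with probability $x_{ij}$, and receives an independent price $P_j$ supported on at most two points of $[0,\bar c_j]$. The parameters must satisfy
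\begin{equation}\label{eq:cap}
\sum_jx_{ij}\Pr[c_j\le P_j]\le\tfrac12\qquad\text{for every buyer }i.
\end{equation}
Their mechanism $\cM^{\mathrm{final}}$ runs $\cM_S$ with probability $27/43$, and $\cM_B(\cP)$ otherwise.

\begin{theorem}\label{thm:main}
For one additive seller and $n$ subadditive buyers over independent items,
\begin{equation}\label{eq:main}
\gft^*\le11\,\Pi_S+16\,\Pi_B .
\end{equation}
Each of the following mechanisms is BIC, IIR and WBB, and obtains the stated fraction of $\gft^*$.
\begin{enumerate}
\item[(a)] Running $\cM_S$ with probability $11/27$, and $\cM_B$ otherwise, obtains at least $1/27$.
\item[(b)] Under the standing assumption of \cite{RTZ26}, $\cM^{\mathrm{final}}$ obtains at least $1/172$.
\item[(c)] For $n=1$, a fair coin between the seller-optimal and buyer-optimal mechanisms obtains at least $1/32$.
\end{enumerate}
\end{theorem}

We settle the incentives here. Sections~\ref{sec:fee} and~\ref{sec:ud} prove the two halves of \eqref{eq:main}, and Section~\ref{sec:final} derives (a)--(c).

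\begin{lemma}\label{lem:ic}
The mechanisms $\cM_S$ and $\cM_B(\cR)$ are BIC, IIR and WBB. Moreover, $\gft(\cM_S)\ge\Pi_S$ and $\gft(\cM_B(\cR))\ge\E_t[\max_{\rho\in\cR}\sum_iB_i(t_i,\rho)]$.
\end{lemma}

\begin{proof}
In $\cM_S$, the buyers face a BIC and IIR auction whatever the seller reports. A truthful seller gets her best auction, and selling nothing is one of the candidates. The budget balances exactly. The GFT is the seller's profit plus the buyers' expected utilities, which are nonnegative.

In $\cM_B(\cR)$, the seller cannot influence the menu or the charges $T_i$. Her costs are additive and the offers are disjoint, so the truth gives her the best response to every offer, with nonnegative utility. Buyer $i$'s expected utility is $\sum_kB_k(t_k,\rho^*)-\max_{\rho\in\cR}\sum_{k\ne i}B_k(t_k,\rho)$, and a truthful report maximizes it. This maximum is nonnegative, because emptying her offer in any menu makes her term zero and leaves the other terms unchanged. The budget surplus is $\sum_iT_i\ge0$. The GFT is $\E[\sum_iB_i(t_i,\rho^*)]$ plus the seller's utility.
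\end{proof}

\section{Approximating the First Best via VCG with Entry Fees}\label{sec:fee}

\begin{proposition}\label{prop:fee}
$\gft^*\le7\,\Pi_S+2\,\ud$.
\end{proposition}

We begin with one buyer who faces fixed bundle prices, and drop the index $i$.

\begin{lemma}\label{lem:stop}
Fix $c$ and a nondecreasing set function $p$ with $p(\emptyset)=0$. Let $g(S)=v(S)-c(S)$. Let $S^*$ maximize $g(S)-p(S)$, and let $u$ be the maximum. Let $h=\max_{j\in S^*}g(\{j\})^+$, with $h=0$ if $S^*=\emptyset$. If $e$ is a median of $u$, then
\[
\E[u]\le2e+2\E[p(S^*)]+2\E[h].
\]
\end{lemma}

\begin{proof}
Let $u_{\le j}$ and $u_{>j}$ be the maxima of $g-p$ over the subsets of $\{1,\dots,j\}$ and of $\{j+1,\dots,m\}$, respectively. Note that $u_{\le0}=0\le e$. Let $\tau$ be the first $j$ with $u_{\le j}>e$. It exists exactly when $u>e$.

Suppose $\tau=j$. Let $L$ and $R$ be the parts of $S^*$ before and after $j$. Since $g$ is subadditive on disjoint sets and $u_{\le j-1}\le e$,
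\[
g(S^*)\le g(L)+h+g(R)\le\big(e+p(L)\big)+h+\big(u_{>j}+p(R)\big).
\]
Both $p(L)$ and $p(R)$ are at most $p(S^*)$. Subtracting $p(S^*)$ gives
\[
u\le e+p(S^*)+h+\sum_j\one\{\tau=j\}\,u_{>j},
\]
and this also holds when $u\le e$.

The event $\{\tau=j\}$ depends only on the first $j$ coordinates of the type. The variable $u_{>j}$ depends only on the remaining coordinates, and it is at most $u$. So the last sum has expectation at most $\Pr[u>e]\E[u]\le\frac12\E[u]$. Since $\E[u]$ is finite, we can rearrange.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fee}]
Run VCG over all allocations with reserves $r=c$. Let $u_i$ be buyer $i$'s utility, and let $h_i=\max_{j\in S_i^*}(v_{ij}-c_j)^+$. Let $e_i$ be the least median of $u_i$ conditional on $(c,t_{-i})$. Once $(c,t_{-i})$ is fixed, so is $p_i$, and Lemma~\ref{lem:stop} applies. VCG selects the first-best allocation, so
\[
\gft^*=\sum_i\E\big[u_i+p_i(S_i^*)\big]
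\le3\sum_i\E[p_i(S_i^*)]+2\sum_i\E[e_i]+2\sum_i\E[h_i].
\]
We bound the three sums.
\begin{itemize}
\item The first is the seller's profit from this VCG auction, so it is at most $\Pi_S$.
\item For the second, add an entry fee. If $u_i\ge e_i$, buyer $i$ receives $S_i^*$ and pays $e_i$ on top of her VCG payment. Otherwise she receives and pays nothing. She still gets her favorite option from a list that does not depend on her report and that includes leaving, so this is an auction. Given $(c,t_{-i})$, she pays the fee with probability at least $1/2$, and her VCG payment covers the cost of her bundle. Hence $\sum_i\E[e_i]\le2\Pi_S$.
\item For the third, the items attaining the positive $h_i$ lie in disjoint bundles, so they form a matching. Hence $\sum_i\E[h_i]\le\ud$.
\end{itemize}
Altogether, $\gft^*\le3\Pi_S+4\Pi_S+2\,\ud$.
\end{proof}

\section{Approximating the Unit-Demand Benchmark via Inflated Costs}\label{sec:ud}

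\begin{proposition}\label{prop:ud}
$\ud\le2\,\Pi_S+8\,\Pi_B$.
\end{proposition}

The part of $\ud$ that the seller does not collect will be recorded in the following form.

\begin{definition}
Fix $t$. A \emph{plan} gives each item $j$ a random triple $(I_j,P_j,z_j)$, consisting of a buyer, a price and a target probability of sale, such that
\[
0\le P_j\le v_{I_jj},\qquad 0\le z_j\le F_j(P_j),\qquad
\sum_j\E\big[z_j\one\{I_j=i\}\big]\le1\ \text{ for every buyer }i.
\]
Its \emph{value} is $\sum_j\E[z_j(v_{I_jj}-P_j)]$.
\end{definition}

\subsection{The Seller Side}

\begin{lemma}\label{lem:plan}
For every $t$ there is a plan, of value $V(t)$, such that $\ud\le2\Pi_S+2\E[V(t)]$.
\end{lemma}

\begin{proof}
Let $\kappa_j(q)=\inf\{x\ge0:F_j(x)\ge q\}$ for $0\le q<1$, and $\kappa_j(q)=\infty$ for $q\ge1$. Write $c_j=\kappa_j(q_j)$, where the $q_j$ are independent and uniform on $(0,1)$. Define inflated costs $r_j=\kappa_j(2q_j)$. Let $M$ be the matching that maximizes $\sum_{(i,j)\in M}(v_{ij}-r_j)$, and let $G$ be the expected maximum.

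The vector $r$ is distributed as a cost vector in which each entry is independently replaced by $\infty$ with probability $1/2$. Deleting the replaced items from an optimal matching for that cost vector keeps each edge with probability $1/2$. Hence
\begin{equation}\label{eq:half}
\ud\le2G .
\end{equation}
For each fixed $q$, the seller can run VCG over matchings with reserves $r$. This auction selects $M$ and sells each matched item $j$ for at least $r_j$. Hence
\begin{equation}\label{eq:markup}
\E\Big[\sum_{(i,j)\in M}(r_j-c_j)\Big]\le\Pi_S .
\end{equation}

\emph{The plan.} Fix $t$, an item $j$, and $q_{-j}$. Raising $q_j$ within $(0,\frac12)$ lowers the weights of all matchings that use $j$ by a common amount, and does not affect the other matchings. So the best matching that uses $j$ stays the same, and if it wins at some $q_j$ then it wins at every smaller one. Thus there are a buyer $I_j$ and a threshold $z_j\in[0,\frac12]$, both functions of $(t,q_{-j})$, such that $M$ gives $j$ to $I_j$ when $q_j<z_j$ and omits $j$ when $q_j>z_j$. Put $P_j=\kappa_j(z_j)$.

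For fixed $t$, these triples form a plan. First, $F_j(P_j)\ge z_j$ by the definition of $\kappa_j$. Second, $M$ has no edge of negative weight, so $\kappa_j(2q)\le v_{I_jj}$ for all $q<z_j$. Taking $q=z_j/2$ gives $P_j\le v_{I_jj}$ (if $z_j=0$, then $P_j=0$). Third, $\sum_j\E[z_j\one\{I_j=i\}\mid t]$ is the probability, given $t$, that buyer $i$ is matched.

\emph{Splitting each item's contribution.} Write $\kappa=\kappa_j$, $z=z_j$ and $v=v_{I_jj}$. Since $\kappa$ is nondecreasing,
\[
2\int_0^z\kappa(2q)\,dq=\int_0^{2z}\kappa(q)\,dq\ \ge\ \int_0^z\kappa(q)\,dq+z\,\kappa(z).
\]
These integrals are finite, as $\kappa\le v$ on $(0,2z)$. Rearranging,
\begin{equation}\label{eq:split}
\int_0^z\big(v-\kappa(2q)\big)\,dq\ \le\ \int_0^z\big(\kappa(2q)-\kappa(q)\big)\,dq\ +\ z\big(v-\kappa(z)\big).
\end{equation}
Conditional on $(t,q_{-j})$, the three terms are item $j$'s contributions to $G$, to the left side of \eqref{eq:markup}, and to the value of the plan. Taking expectations and summing over $j$ gives $G\le\Pi_S+\E[V(t)]$. Now apply \eqref{eq:half}.
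\end{proof}

\subsection{The Buyer Side}

\begin{lemma}\label{lem:round}
Fix $t$ and a plan of value $V$. Independently for each item $j$, and independently of $c$, draw a fresh copy of $(I_j,P_j,z_j)$. With probability $z_j/(2F_j(P_j))$, where $0/0=0$, put $j$ in the offer of buyer $I_j$ at price $P_j$. The resulting menu $\rho$ satisfies $\sum_iB_i(t_i,\rho)\ge V/4$.
\end{lemma}

\begin{proof}
Call item $j$ \emph{live for $i$} if it is in her offer and $c_j\le P_j$. Given its triple, $j$ is live for $I_j$ with probability $z_j/2$. So the expected number of items live for buyer $i$ is at most $1/2$. Different items are independent. Therefore, conditional on everything about item $j$, with probability at least $1/2$ no other item is live for $i$. In that event she buys $j$ if it is live for her. No purchase gives her negative utility, so
\[
B_i(t_i,\rho)\ \ge\ \frac12\sum_j\E\Big[\frac{z_j}2\,\one\{I_j=i\}\,(v_{ij}-P_j)\Big].
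\]
Sum over $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ud}]
Lemma~\ref{lem:round} gives $\E[V(t)]\le4\Pi_B$ for the plans of Lemma~\ref{lem:plan}.
\end{proof}

\section{Final Assembly}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:fee} and~\ref{prop:ud},
\[
\gft^*\le7\Pi_S+2(2\Pi_S+8\Pi_B)=11\Pi_S+16\Pi_B,
\]
which is \eqref{eq:main}. A coin that is independent of the reports preserves BIC, IIR and WBB.

\smallskip\noindent\emph{Part (a).} By Lemma~\ref{lem:ic}, the GFT is at least $(11\Pi_S+16\Pi_B)/27\ge\gft^*/27$.

\smallskip\noindent\emph{Part (b).} Lemma~\ref{lem:ic} applies to $\cP$, since setting $x_{ij}=0$ for one buyer $i$ preserves \eqref{eq:cap}. We show that restricting to $\cP$ loses at most a factor of $4$.

Fix $t$ and a deterministic menu $\rho$. If item $j$ is in buyer $i$'s offer at a price of at most $v_{ij}$, let $I_j=i$, let $z_j$ be the probability that $\rho$ trades $j$, and let $P_j$ be the smaller of that price and $\bar c_j$. Give every other item the triple $(1,0,0)$. These constant triples form a plan, because an item trades only when its price covers its cost and each buyer gets at most one item. The value of the plan is at least $\sum_iB_i(t_i,\rho)$, because we have only dropped nonpositive terms and lowered prices.

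The menu that Lemma~\ref{lem:round} builds from this plan has fixed prices and assigns the items independently. It satisfies $\sum_jx_{ij}F_j(P_j)=\sum_{j:I_j=i}z_j/2\le1/2$, so it lies in $\cP$. Hence $\gft(\cM_B(\cP))\ge\Pi_B/4$, and
\[
\gft(\cM^{\mathrm{final}})\ \ge\ \frac{27}{43}\,\Pi_S+\frac{16}{43}\cdot\frac{\Pi_B}4
\ =\ \frac{108\,\Pi_S+16\,\Pi_B}{172}\ \ge\ \frac{\gft^*}{172}.
\]

\smallskip\noindent\emph{Part (c).} The seller-optimal mechanism is $\cM_S$. The buyer-optimal mechanism is its mirror image: it runs the buyer's favorite among the mechanisms that are BIC and IIR for the seller. The first paragraph of the proof of Lemma~\ref{lem:ic} applies to it with the roles exchanged. Every offer is one of the buyer's candidates, so its GFT is at least $\Pi_B$. The fair coin therefore obtains at least $(\Pi_S+\Pi_B)/2\ge\gft^*/32$.
\end{proof}

\paragraph{AI Disclosure.}
This paper was written by an AI model. It has not been refereed.

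\appendix
\section{Existence of Maximizers}\label{app:exist}

The proof of \eqref{eq:main} uses only suprema. We show here that finite lists of auctions and menus come arbitrarily close to them.

The function $\pi(A,\cdot)$ is affine in $c$. Its coefficients are the expected revenue and the sale probabilities of $A$, which form a vector in $\mathbb R^{m+1}$. Choose auctions $A_1,A_2,\dots$ whose vectors are dense in the set of all such vectors, with $A_1$ selling nothing. For every $c$, the quantity $\max_{\ell\le k}\pi(A_\ell,c)$ increases to $\sup_A\pi(A,c)$ as $k\to\infty$. So the supremum is measurable, and by monotone convergence a finite list earns an expected profit arbitrarily close to $\Pi_S$.

In the same way, $\sum_iB_i(t_i,\rho)$ is affine in $(v_{ij})$ for each deterministic menu $\rho$. So a finite list of menus comes arbitrarily close to $\Pi_B$, and closing this list under emptying offers gives a finite range.

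The proof of Lemma~\ref{lem:ic} applies unchanged to these finite lists, over which measurable maximizers exist. Hence, for every $\varepsilon>0$, part~(a) of Theorem~\ref{thm:main} holds with the fraction $1/(27+\varepsilon)$ and with no assumption on the existence of maximizers.

\end{document}
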